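# Cyclic rankings are the worst case for deferred acceptance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much the dependence between colleges' rankings can hurt students in a finite matching market. There are $n$ students with independent, uniformly random preferences and $n$ single-seat colleges with arbitrary fixed priorities. Knuth (1996) conjectured that the expected rank sum under deferred acceptance is maximal if and only if priorities are cyclic, and he asked for a formula for its value in that case. We prove the conjecture for every $n\ge 3$ and give the formula. More generally, cyclic priorities uniquely maximize every nonconstant, nondecreasing, concave cost of rank. In particular, they uniquely minimize the expected number of first choices. The proof carries the cutoff approach to correlated rankings from continuum markets to finite ones: an exact probability in the finite market is an integral of Jacobians of demand, and it is bounded by the volume of a polytope.

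## 1. Introduction

The outcome of a centralized match depends on how the rankings of different colleges relate to one another. School districts confront this when they choose between a common lottery and separate lotteries (Ashlagi, Nikzad, and Romm 2019, Arnosti 2023). So do employers who share a screening algorithm (Kleinberg and Raghavan 2021, Peng and Garg 2023). Castera, Loiseau, and Pradelski (2025) isolate the effect by freezing the marginal distributions of priority scores, varying only their dependence, and following the cutoffs that clear a continuum market. Whenever these cutoffs fall with correlation, more correlation gives more students their first choice.

We apply this approach to an older question, which concerns the least favorable dependence in a finite market. Let $n$ students with independent, uniformly random preferences apply to $n$ colleges with one seat each, and fix the colleges' priorities. Call the priorities *cyclic* if, after renaming, college $c$ ranks the students in the order $c,c+1,\dots,c+n-1$ modulo $n$.

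> **Conjecture (Knuth 1996, Section 6).** The expected sum of the students' ranks in the student-optimal stable matching is maximal if and only if priorities are cyclic.

Knuth reported an exhaustive verification for $n\le4$. He also computed the cyclic value for $n=3,4,5$ and asked whether it has a simple expression. To our knowledge both problems have remained open, and the best upper bound valid for all priorities has been $(n-1)H_n+1$ (Knuth 1976), where $H_n=\sum_{j\le n}1/j$. First-order asymptotics cannot decide the conjecture, because the expected rank sum is $(1+o(1))\,n\ln n$ whatever the priorities (Knoblauch 2009).

Table 1 illustrates the effect for three colleges. Cyclic priorities produce fewer first choices than a common ranking, and also fewer last choices. The first effect is the larger one.

**Table 1.** Expected outcomes for $n=3$.

| Priorities | First choices | Last choices | Rank sum |
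|---|---|---|---|
| Common: 123, 123, 123 | $2$ | $1/3$ | $52/12$ |
| Cyclic: 123, 231, 312 | $11/6$ | $1/4$ | $53/12$ |

### 1.1. Our contribution

We answer two questions:

- *Which priorities are worst for students?*
- *What exactly do students obtain under those priorities?*

First, we study a student's *budget set*, the set of colleges she can obtain given the preferences of the others. The average reciprocal size of the budget sets does not depend on priorities. We show that its dispersion has a sharp lower bound, expressed through the largest of $n$ uniform spacings, and that cyclic priorities attain this bound (Theorem 1).

Second, we deduce that cyclic priorities are the unique maximizer of every nonconstant, nondecreasing, concave cost of rank (Theorem 2). The linear cost gives Knuth's conjecture. The maximal expected rank sum is

$$
(n-1)H_n+1-2(n+1)\sum_{k=2}^{n-1}\frac{1}{(k+1)(k+2)}\sum_{j=1}^{k-1}\frac{(-1)^{j-1}}{j}\binom nj\Big(1-\frac jk\Big)^{n},
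$$

which improves the previous upper bound by $(H_n-1)^2+\pi^2/6+o(1)$ (Corollary 1). We also identify the worst tie-breaking rule (Proposition 3).

These results rest on a volume bound (Theorem 3). As in Castera et al. (2025), priorities act only through the map from cutoffs to demand, and the analysis combines a conservation law with the sign pattern of the Jacobian of this map. They use the Jacobian at the market-clearing point. We integrate it over all cutoffs and keep the terms in which each student appears once, which gives exact information on the finite market.

### 1.2. Outline

Section 2 describes the market and the demand functions. Section 3 defines the welfare metrics and expresses them through determinants. Section 4 contains the main results: the comparison of priority profiles (Section 4.1), tie-breaking (Section 4.2), and the volume bound (Section 4.3). Section 5 discusses related work and Section 6 concludes. Proofs that are only sketched in the text are given in full in the appendices.

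## 2. Setup

### 2.1. Model

Let $n\ge3$ and $[n]=\{1,\dots,n\}$. There is a set $\mathcal S$ of $n$ students and a set $\mathcal C$ of $n$ colleges with one seat each. College $c$ has a strict priority order $\succ_c$ over all students, and $\mathrm{pos}_c(s)\in[n]$ is the position of student $s$ in it, with $1$ the best. The *priority profile* $\Pi=(\succ_c)_{c\in\mathcal C}$ is fixed.

Unless stated otherwise, students' preferences are independent, uniformly random orders of all colleges. We write $r_s\in[n]$ for the rank that $s$ gives to her college in the student-optimal stable matching. The sum $\sum_s r_s$ is also the number of proposals made by student-proposing deferred acceptance.

### 2.2. Correlation and cyclic priorities

**Definition 1 (Cyclic priorities).** A profile is *cyclic* if students and colleges can be labeled by the integers modulo $n$ so that $c\succ_c c+1\succ_c\dots\succ_c c+n-1$ for every college $c$.

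Naming the students uniformly at random changes none of our metrics, and it makes each college's ranking uniformly distributed. Hence all profiles can be regarded as having the same marginals, and they differ only in their dependence.

In a cyclic profile each student occupies each position exactly once. The average Spearman correlation between two colleges therefore takes its smallest possible value, $-1/(n-1)$. This is true of every Latin square, so average correlation does not suffice to single out the worst case.

### 2.3. Stable matching and demand

We use the following classical facts (Gale and Shapley 1962, Dubins and Freedman 1981, Roth 1982; see Roth and Sotomayor 1990, Chapters 2 and 4). They hold for all strict preferences, including incomplete student lists.

1. *A student-optimal and a college-optimal stable matching exist.*
2. *All stable matchings match the same students.*
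3. *The student-optimal stable mechanism is strategy-proof for students.*

In our market a student with a complete list is always matched, since otherwise she would block with an empty college.

**Definition 2 (Budget set).** The *budget set* $B_s$ is the set of colleges that student $s$ obtains under some report, given the preferences of the other students. Its size is $b_s\in[n]$.

By strategy-proofness, $s$ receives her favorite acceptable college in $B_s$, and she is unmatched if there is none. Since $B_s$ is independent of her own preferences,

$$
u_t(b):=\mathbb P(r_s>t\mid b_s=b)=\binom{n-b}{t}\Big/\binom nt,\qquad \mathbb E[r_s\mid b_s=b]=\frac{n+1}{b+1}. \tag{1}
$$

A *demand function* is a map $\Gamma:2^{\mathcal C}\to\mathbb R^{\mathcal C}$. The demand function of a student with a random list is given by the probability $\Gamma(B)_c$ that $c$ is her favorite acceptable college in $B$. For $p:[n]\to\mathbb R$, put $\Gamma_p(B)=p(|B|)\mathbf 1_B$ and $\Gamma_p(\emptyset)=0$. Uniform preferences correspond to $p_0(b)=1/b$.

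For a bijection $\mu:\mathcal C\to\mathcal S$, let

$$
A_c(\mu)=\{c'\in\mathcal C:\ \mu(c)\succ_{c'}\mu(c')\}
$$

be the set of colleges that prefer student $\mu(c)$ to their own student. Note that $c\notin A_c(\mu)$. We write $[x_c]_c$ for the matrix whose column $c$ is $x_c$.

**Definition 3 (Mixed Jacobian).** For demand functions $(\Gamma^s)_{s\in\mathcal S}$, let

$$
M_\Pi\big((\Gamma^s)_s\big)=\sum_{\mu}\det\Big[\Gamma^{\mu(c)}\big(A_c(\mu)\cup\{c\}\big)-\Gamma^{\mu(c)}\big(A_c(\mu)\big)\Big]_{c},
$$

where the sum runs over all bijections. We write $M_\Pi(p)$ when every $\Gamma^s$ equals $\Gamma_p$.

Each student contributes one column to each determinant, so $M_\Pi$ is linear in each $\Gamma^s$.

## 3. Welfare metrics and preliminary results

**Definition 4 (Cost and shortfall).** For $f:[n]\to\mathbb R$ and $k\in[n]$, define

$$
\mathrm{Cost}_f(\Pi)=\mathbb E\sum_s f(r_s),\qquad \Lambda_k(\Pi)=\mathbb E\sum_s\Big(\frac1{b_s}-\frac1k\Big)_+ .
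$$

The expected rank sum, which corresponds to $f(r)=r$, is denoted by $R(\Pi)$.

The *shortfall* $\Lambda_k$ measures how far budget sets fall below size $k$. The next two propositions give access to it through the mixed Jacobian.

**Proposition 1.** *Suppose that the students have independent random lists, possibly incomplete, with demand functions $\Gamma^s$. Then $M_\Pi((\Gamma^s)_s)$ is the probability that every student is matched.*

*Proof sketch.* For deterministic lists, the determinant attached to $\mu$ equals $1$ if $\mu$ is the college-optimal stable matching, and $0$ otherwise. Independence lets us take expectations column by column. See Appendix B.1 for the full proof.

**Proposition 2.** *Let $p_\varepsilon:[n]\to\mathbb R$ be differentiable in $\varepsilon\ge0$, with $p_0(b)=1/b$ and derivative $\dot p$ at $\varepsilon=0$. Then*

$$
M_\Pi(p_0)=1,\qquad \frac{d}{d\varepsilon}M_\Pi(p_\varepsilon)\Big|_{\varepsilon=0}=\sum_s\mathbb E\big[b_s\,\dot p(b_s)\big].
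$$

*Proof.* The first identity follows from Proposition 1. Let $M^s(p)$ be the mixed Jacobian when student $s$ has demand $\Gamma_p$ and all others have demand $\Gamma_{p_0}$. By the product rule, it suffices to show that $M^s(p)=\mathbb E[b_s\,p(b_s)]$ for every $p$. Both sides are linear in $p$.

Fix $t\in[n]$, and let $s$ list only her top $t$ colleges. Her demand is then $\Gamma_{p^t}$, where $b\,p^t(b)=1-u_t(b)$. All other students are matched, so by Proposition 1 and (1) both sides equal the probability that $s$ is matched.

The function $1-u_t(b)$ is a polynomial in $b$ of degree $t$ that vanishes at $b=0$. These $n$ polynomials therefore span all functions on $[n]$, and so do $p^1,\dots,p^n$. ∎

## 4. Main results

Let $\theta$ be uniformly distributed on the simplex $\{\theta\in\mathbb R^n_+:\sum_c\theta_c=1\}$, and let $Y=\max_c\theta_c$ be the largest of these $n$ uniform spacings. Inclusion–exclusion gives the classical formula (Fisher 1929)

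$$
\mathbb P(Y>x)=\sum_{j=1}^n(-1)^{j-1}\binom nj(1-jx)_+^{n-1}\qquad(x\ge 0).
$$

Integrating, we obtain $\mathbb EY=H_n/n$ and, for $k\in[n]$,

$$
\lambda_k:=n\,\mathbb E\Big(Y-\frac1k\Big)_+=\sum_{j=1}^{k-1}\frac{(-1)^{j-1}}{j}\binom nj\Big(1-\frac jk\Big)^n. \tag{2}
$$

Since $Y\ge1/n$, we have $\lambda_n=H_n-1$.

Our comparison uses a perturbation of uniform demand and an associated polytope. Write $\Sigma(y)=\sum_c y_c$. For $k\in[n]$ and $\varepsilon\ge0$, define

$$
p_{k,\varepsilon}(b)=\begin{cases}\dfrac{1+\varepsilon/k}{b+\varepsilon}&\text{if } b\le k,\\[2mm] \dfrac1b&\text{if } b\ge k,\end{cases}
\qquad
K_{k,\varepsilon}=\Big\{y\in\mathbb R_+^{\mathcal C}:\ \Sigma(y)+\varepsilon\Big(\max_c y_c-\frac1k\Big)_+\le1\Big\},
$$

and let

$$
G_\Pi(k,\varepsilon)=n!\,\mathrm{Vol}(K_{k,\varepsilon})-M_\Pi(p_{k,\varepsilon}). \tag{3}
$$

Theorem 3 in Section 4.3 shows that this gap is nonnegative and that it vanishes for cyclic profiles. Its proof is independent of Sections 4.1 and 4.2, where we draw its consequences.

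### 4.1. Comparing priority profiles

We begin with budget sets.

**Theorem 1 (Cyclic priorities equalize budget sets).** *For every profile $\Pi$:*

1. *$\sum_s\mathbb E[1/b_s]=H_n$.*
2. *$\Lambda_k(\Pi)\ge\lambda_k$ for all $k\in[n]$, with equality for all $k$ if $\Pi$ is cyclic.*
3. *$\Lambda_{n-1}(\Pi)>\lambda_{n-1}$ if $\Pi$ is not cyclic.*

*Proof.* We differentiate (3) at $\varepsilon=0$. The derivative of $b\,p_{k,\varepsilon}(b)$ is $-(1/b-1/k)_+$. By Proposition 2, $M_\Pi(p_{k,\varepsilon})$ has value $1$ and derivative $-\Lambda_k(\Pi)$ at $\varepsilon=0$.

For $t\geq0$, the point $t\theta$ belongs to $K_{k,\varepsilon}$ if and only if $t\le\min\{1,(1+\varepsilon/k)/(1+\varepsilon Y)\}$. Hence

$$
n!\,\mathrm{Vol}(K_{k,\varepsilon})=\mathbb E\Big[\min\Big\{1,\frac{1+\varepsilon/k}{1+\varepsilon Y}\Big\}^n\Big].
$$

This has value $1$ at $\varepsilon=0$ and, by bounded convergence, right derivative $-\lambda_k$. It follows that

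$$
\Lambda_k(\Pi)-\lambda_k=\lim_{\varepsilon\downarrow0}G_\Pi(k,\varepsilon)/\varepsilon .
$$

Theorem 3 now gives parts 2 and 3. It also gives $\Lambda_n(\Pi)=\lambda_n=H_n-1$ for every $\Pi$, which is part 1. ∎

Part 1 is a conservation law, and it is a form of the coupon-collector identity used by Wilson (1972) and Knuth (1976). Priorities can redistribute the quantity $1/b_s$ across students and realizations, but they cannot change its expected total. Parts 2 and 3 say that cyclic priorities distribute it most evenly.

A student's expected rank is a concave function of $1/b_s$, so an even distribution is bad for the rank sum. The next theorem makes this precise.

**Theorem 2 (Cyclic priorities are the unique worst case).** *Let $f:[n]\to\mathbb R$ be nonconstant, nondecreasing, and concave. A profile maximizes $\mathrm{Cost}_f$ if and only if it is cyclic. In particular, Knuth's conjecture holds for every $n\ge3$.*

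*Proof.* Let $g(b)=\mathbb E[f(r_s)\mid b_s=b]$ and $\psi(b)=b\,g(b)$. For $2\le k\le n-1$, let $\Delta_k=\psi(k+1)-2\psi(k)+\psi(k-1)$. If $\alpha b+\beta$ is the affine function that agrees with $\psi$ at $n-1$ and $n$, then

$$
\psi(b)=\alpha b+\beta+\sum_{k=2}^{n-1}\Delta_k\,(k-b)_+\qquad(b\in[n]).
$$

Divide by $b$, take expectations, and sum over students. Part 1 of Theorem 1 gives

$$
\mathrm{Cost}_f(\Pi)=n\alpha+\beta H_n+\sum_{k=2}^{n-1}k\,\Delta_k\,\Lambda_k(\Pi). \tag{4}
$$

By parts 2 and 3 of Theorem 1, it remains to show that $\Delta_k\le0$ for all $k$ and that $\Delta_{n-1}<0$.

Put $w_t=(n-t)(f(t+1)-f(t))$ for $1\le t\le n-1$. The assumptions on $f$ imply $w_1>w_2\ge\dots\ge w_{n-1}$. From (1) we have $b\,u_t(b)=(n-t)(u_t(b)-u_{t+1}(b))$ and $u_n=0$. Since $g=f(1)+\sum_{t=1}^{n-1}(f(t+1)-f(t))u_t$, summation by parts yields

$$
\psi(b)=b f(1)+w_1u_1(b)-\sum_{t=2}^{n-1}(w_{t-1}-w_t)\,u_t(b).
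$$

The first two terms are affine in $b$. For $t\ge2$, the second difference of $u_t$ at $k$ is $\binom{n-k-1}{t-2}/\binom nt\ge0$, and it is positive for $t=2$. Hence every $\Delta_k$ is negative. ∎

The restriction to $n\ge3$ is needed only for uniqueness: when $n=2$, all profiles have expected rank sum $5/2$.

We next compute the outcome under cyclic priorities, which answers Knuth's question about its value.

**Corollary 1.** *Let $\Pi$ be cyclic, and let $\lambda_k$ be given by (2). Then*

$$
R(\Pi)=(n-1)H_n+1-2(n+1)\sum_{k=2}^{n-1}\frac{\lambda_k}{(k+1)(k+2)}, \tag{5}
$$

*and every student satisfies $\mathbb P(b_s\le k)=k(k+1)(\lambda_{k+1}-\lambda_k)/n$ for $1\le k\le n-1$. As $n\to\infty$,*

$$
R(\Pi)=(n+1)H_n-H_n^2-\frac{\pi^2}{6}+O\Big(\frac{\log^3n}{n}\Big). \tag{6}
$$

*Proof.* For $f(r)=r$, we have $\psi(b)=(n+1)b/(b+1)$. Thus $\alpha=1/n$, $\beta=n-1$, and $k\Delta_k=-2(n+1)/((k+1)(k+2))$, and (5) follows from (4).

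In a cyclic profile all the $b_s$ have the same law, by rotational symmetry. This law follows from Theorem 1 and the identity

$$
\Big(\frac1b-\frac1{k+1}\Big)_+-\Big(\frac1b-\frac1k\Big)_+=\frac{\mathbf 1\{b\le k\}}{k(k+1)}.
$$

The expansion (6) is proved in Appendix B.2. ∎

Together with (1), the corollary determines the entire distribution of a student's rank. Table 2 evaluates (5). Its last column reproduces the three numerators computed by Knuth (1996), which correspond to counting ranks from zero.

**Table 2.** The maximal expected rank sum.

| $n$ | $R$ | $(R-n)\,n!^{\,n}$ |
|---|---|---|
| 3 | $53/12$ | $306$ |
| 4 | $4319/648$ | $884224$ |
| 5 | $1903763/207360$ | $104035560000$ |

The pattern seen in Table 1 holds for every market size.

**Corollary 2.** *Cyclic profiles, and no others, minimize the expected number of students who obtain their first choice. They also minimize the expected number who obtain their last choice, and this minimum is $2^{1-n}$.*

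*Proof.* For first choices, apply Theorem 2 to $f(r)=\min\{r,2\}$. For last choices, (1) gives $\mathbb P(r_s=n)=\mathbb P(b_s=1)/n$. Their expected number is therefore $2\Lambda_2(\Pi)/n\ge2\lambda_2/n=2^{1-n}$, with equality for cyclic profiles. ∎

A common ranking gives $1/n$ last choices in expectation, which exceeds $2^{1-n}$. Concavity therefore cannot be dropped from Theorem 2.

### 4.2. Tie-breaking

Suppose that colleges are indifferent between students. A *tie-breaking rule* is any distribution over priority profiles, drawn independently of preferences. This includes a single lottery, independent lotteries, and lotteries coupled by an arbitrary copula.

The *rotating lottery* places the students on a circle in uniformly random order. Each college then reads the circle clockwise, starting from a different point. Seen from any one college, it is indistinguishable from a single lottery or from independent lotteries.

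**Proposition 3.** *Let $f$ be as in Theorem 2. The rotating lottery maximizes expected cost among all tie-breaking rules. A rule attains this maximum if and only if its profile is almost surely cyclic. In particular, no rule has an expected rank sum larger than (5).*

*Proof.* Condition on the realized profile and apply Theorem 2. ∎

Independent lotteries are thus strictly better than the worst rule, for every $n\ge3$ and every such cost.

### 4.3. The volume bound

We now state the result on which Section 4.1 relies.

**Theorem 3 (Volume bound).** *For every profile $\Pi$, every $k\in[n]$, and every $\varepsilon\ge0$:*

1. *$G_\Pi(k,\varepsilon)\ge0$.*
2. *$G_\Pi(k,\varepsilon)=0$ if $\Pi$ is cyclic or $k=n$.*
3. *$\liminf_{\varepsilon\downarrow0}G_\Pi(n-1,\varepsilon)/\varepsilon>0$ if $\Pi$ is not cyclic.*

*Proof sketch.* Let each college lower its cutoff continuously, opening to one student after another. Then $M_\Pi(p_{k,\varepsilon})$ is an integral of Jacobian determinants over the box of cutoffs.

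We enlarge the box by an additional phase, in which a college that is open to everyone is *promoted*: students with more than $k$ options shift demand toward it. Aggregate demand maps the enlarged box onto $K_{k,\varepsilon}$ with degree one, so the integral over that box is $n!\,\mathrm{Vol}(K_{k,\varepsilon})$ for every profile. Colleges remain substitutes in the additional phase, so its contribution, which is $G_\Pi(k,\varepsilon)$, is nonnegative.

A positive contribution requires students with more than $k$ options to coexist with a student who has fewer than $k$. A count around the circle excludes this for cyclic profiles. For $k=n-1$, every other profile admits such a configuration. See Appendix B.3 for the full proof.

## 5. Related literature

**Average ranks.** Wilson (1972) bounded the expected number of proposals by $nH_n$ through a comparison with the coupon collector, and Knuth (1976) improved this to $(n-1)H_n+1$. Pittel (1989) analyzed markets in which both sides are random. Knoblauch (2009) obtained the leading term $n\ln n$ for arbitrary priorities, and Ortega (2026) obtained the same term for immediate acceptance. Ortega, Ziegler, Arribillaga, and Zhao (2026) use the coupon collector to count unenvied students exactly. Knuth (1976, 1996) also asked whether a common ranking *minimizes* the expected rank sum. That is a separate question, which we neither treat nor use.

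**Correlated priorities.** The cutoff description of continuum markets is due to Azevedo and Leshno (2016). From Castera et al. (2025) we take the strategy of comparing dependence structures through demand at cutoffs, with a conserved total. The sign pattern in Lemma 1 below is the one they use to prove that cutoffs are smooth. Their results compare members of an ordered family of copulas in a continuum market, whereas ours range over all profiles of a finite market. Ashlagi, Nikzad, and Romm (2019), Ashlagi and Nikzad (2020), and Arnosti (2023) compare single and independent lotteries, allowing for market features, such as imbalance, that we do not consider.

**Exact formulas and budget sets.** Knuth (1976) gave an integral formula for the probability that a matching is stable. Mauras (2020) computed the probability that a matching is optimal for one side by inclusion–exclusion over rotations. Proposition 1 is a determinantal relative of his formula, and its proof uses the standard rotation argument (Gusfield and Irving 1989). Describing a strategy-proof mechanism by budget sets goes back to Hammond (1979); see Gonczarowski, Heffetz, and Thomas (2023) for deferred acceptance.

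**Mixed volumes.** Extracting the multilinear coefficient of a volume polynomial is Minkowski's definition of mixed volume (Schneider 2014). Our sum over cubes resembles the sum over mixed cells of Huber and Sturmfels (1995). Here nonnegativity of the terms comes from substitutability, through the matrix-tree theorem (Chaiken 1982).

## 6. Conclusion

We have determined the dependence between rankings that is worst for students in a balanced one-to-one market with uniform preferences. Cyclic priorities make budget sets as equal as possible. As a result they minimize the expected numbers of both first and last choices, and they uniquely maximize the expected rank sum, as Knuth conjectured. The outcome they induce can be written in closed form.

The sharpness of our bound uses the equality between the numbers of students and colleges, and the fact that each college has one seat. We have not identified the worst case for unbalanced markets, larger capacities, or colleges of unequal popularity. Proposition 1 holds for arbitrary independent preferences and may be a starting point for the last of these.

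## References

Arnosti N (2023) Lottery design for school choice. *Management Sci.* 69(1):244–259.

Ashlagi I, Nikzad A (2020) What matters in school choice tie-breaking? How competition guides design. *J. Econom. Theory* 190:105120.

Ashlagi I, Nikzad A, Romm A (2019) Assigning more students to their top choices: A comparison of tie-breaking rules. *Games Econom. Behav.* 115:167–187.

Azevedo EM, Leshno JD (2016) A supply and demand framework for two-sided matching markets. *J. Political Econom.* 124(5):1235–1268.

Castera R, Loiseau P, Pradelski BSR (2025) Correlation of rankings in matching markets. arXiv:2512.05304.

Chaiken S (1982) A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* 3(3):319–329.

Dubins LE, Freedman DA (1981) Machiavelli and the Gale–Shapley algorithm. *Amer. Math. Monthly* 88(7):485–494.

Fisher RA (1929) Tests of significance in harmonic analysis. *Proc. Roy. Soc. London A* 125:54–59.

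Fonseca I, Gangbo W (1995) *Degree Theory in Analysis and Applications* (Oxford University Press).

Gale D, Shapley LS (1962) College admissions and the stability of marriage. *Amer. Math. Monthly* 69(1):9–15.

Gonczarowski YA, Heffetz O, Thomas C (2023) Strategyproofness-exposing mechanism descriptions. *Proc. 24th ACM Conf. Econom. Comput.*

Gusfield D, Irving RW (1989) *The Stable Marriage Problem: Structure and Algorithms* (MIT Press).

Hammond PJ (1979) Straightforward individual incentive compatibility in large economies. *Rev. Econom. Stud.* 46(2):263–282.

Huber B, Sturmfels B (1995) A polyhedral method for solving sparse polynomial systems. *Math. Comp.* 64:1541–1555.

Kleinberg J, Raghavan M (2021) Algorithmic monoculture and social welfare. *Proc. Natl. Acad. Sci. USA* 118(22).

Knoblauch V (2009) Marriage matching and gender satisfaction. *Soc. Choice Welfare* 32:15–27.

Knuth DE (1976) *Mariages stables et leurs relations avec d'autres problèmes combinatoires* (Presses de l'Université de Montréal).

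Knuth DE (1996) An exact analysis of stable allocation. *J. Algorithms* 20(2):431–442. arXiv:math/9503235.

Mauras S (2020) Two-sided random matching markets: Ex-ante equivalence of the deferred acceptance procedures. *Proc. 21st ACM Conf. Econom. Comput.* arXiv:2005.08584.

Ortega J (2026) Asymptotic equivalence of immediate and deferred acceptance. arXiv:2607.24970.

Ortega J, Ziegler G, Arribillaga RP, Zhao G (2026) The distribution of envy in matching markets. arXiv:2603.23385.

Peng K, Garg N (2023) Monoculture in matching markets. arXiv:2312.09841.

Pittel B (1989) The average number of stable matchings. *SIAM J. Discrete Math.* 2(4):530–549.

Roth AE (1982) The economics of matching: Stability and incentives. *Math. Oper. Res.* 7(4):617–628.

Roth AE, Sotomayor M (1990) *Two-Sided Matching* (Cambridge University Press).

Schneider R (2014) *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. (Cambridge University Press).

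Wilson LB (1972) An analysis of the stable marriage assignment algorithm. *BIT* 12:569–575.

## Appendix A. Definitions and technical details

### A.1. Determinants and degree

Let $e_c$ be the unit vector of college $c$. Let $\emptyset$ denote the outside option, with $e_\emptyset=0$. Consider maps $\nu:\mathcal C\to\mathcal C\cup\{\emptyset\}$ with $\nu(c)\ne c$ for all $c$. Such a map is *acyclic* if iterating it from any college leads to $\emptyset$. The next lemma is the matrix-tree theorem.

**Lemma 1.** *The determinant $\det[e_c-e_{\nu(c)}]_c$ is $1$ if $\nu$ is acyclic and $0$ otherwise.*

*More generally, suppose that each column $x_c$ has nonpositive entries outside row $c$ and a nonnegative sum. Put $a_{c\emptyset}=\Sigma(x_c)$ and $a_{cc'}=-(x_c)_{c'}$ for $c'\ne c$. Then*

$$
\det[x_c]_c=\sum_{\nu\text{ acyclic}}\ \prod_c a_{c\,\nu(c)}\ \ge\ 0.
$$

*Proof.* If $\nu$ is acyclic, the matrix is the identity minus a nilpotent matrix. Otherwise, the columns along a cycle sum to zero. For the second statement, write $x_c=\sum_{c'\in(\mathcal C\setminus\{c\})\cup\{\emptyset\}}a_{cc'}(e_c-e_{c'})$ and expand the determinant. ∎

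We also use the following standard properties of the Brouwer degree (see Fonseca and Gangbo 1995). Let $\Omega\subset\mathbb R^n$ be a compact box and let $F:\Omega\to\mathbb R^n$ be Lipschitz.

- The degree $\deg(F,y)$ is constant on each component of $\mathbb R^n\setminus F(\partial\Omega)$, and it vanishes outside $F(\Omega)$.
- It equals $1$ if $y$ has a single preimage, this preimage is interior, and $F$ is $C^1$ near it with positive Jacobian determinant.
- $\int_\Omega\det\nabla F(v)\,dv=\int_{\mathbb R^n}\deg(F,y)\,dy$.

### A.2. Demand with promoted colleges

Fix $k\in[n]$ and $\varepsilon\ge0$, and abbreviate $p=p_{k,\varepsilon}$ and $K=K_{k,\varepsilon}$. The set $K$ is convex and compact. Put $h(b)=b\,p(b)$ and $h(0)=0$. The function $p$ is decreasing with $p(k)=1/k$. The function $h$ is nondecreasing and equals $1$ for $b\ge k$.

Let $B\subseteq\mathcal C$ be a set of *open* colleges and $Q\subseteq B$ a set of *promoted* colleges, with sizes $b$ and $q$. Define

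$$
\Gamma(B,Q)=\begin{cases}
\Gamma_p(B)&\text{if } b\le k,\\[1mm]
\dfrac1k\,\mathbf 1_Q+\dfrac{k-q}{k(b-q)}\,\mathbf 1_{B\setminus Q}&\text{if } q\le k<b,\\[3mm]
\dfrac1q\,\mathbf 1_Q&\text{if } q>k.
\end{cases}
$$

**Lemma 2.** *The vector $y=\Gamma(B,Q)$ has the following properties.*

1. *$y=\Gamma_p(B)$ if $Q=\emptyset$, and $\Sigma(y)=h(b)$ in all cases.*
2. *Opening a college $c\notin B$, or promoting a college $c\in B\setminus Q$, does not increase any coordinate of $y$ other than $y_c$.*
3. *$y\in K$. If $c\in Q$ and $q\le k$, then $\Sigma(y)+\varepsilon(y_c-1/k)=1$.*

*Proof.* Part 1 follows from the definition.

For part 2, first open a college. If $b<k$, the other open coordinates fall from $p(b)$ to $p(b+1)$. If $b=k$, they move from $1/k$ to at most $1/k$. If $b>k$, either the denominator $b-q$ increases or nothing changes.

Next, promote a college. If $b\le k$, nothing changes. If $q<k<b$, the coordinates in $Q$ stay at $1/k$, and the unpromoted ones do not increase because $\frac{k-q-1}{b-q-1}\le\frac{k-q}{b-q}$. If $b>k$ and $q\ge k$, the coordinates in $Q$ fall from $1/q$ to $1/(q+1)$, and the unpromoted ones stay at zero.

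For part 3, the case $b=0$ is trivial. If $1\le b\le k$, then $p(b)\ge1/k$ and $b\,p(b)+\varepsilon(p(b)-1/k)=1$. If $b>k$, then $\Sigma(y)=1$ and all coordinates are at most $1/k$. The promoted coordinates equal $1/k$ when $q\le k$. ∎

### A.3. A characterization of cyclic profiles

For a bijection $\mu:\mathcal C\to\mathcal S$ and a college $c_0$, call the pair $(\mu,c_0)$ *full* if every college $c\ne c_0$ prefers $\mu(c_0)$ to $\mu(c)$.

**Lemma 3.** *If $\Pi$ is not cyclic, there are a full pair $(\mu,c_0)$ and a college $c_1\ne c_0$ such that $|\{c_0\}\cup A_{c_1}(\mu)|\le n-2$.*

*Proof.* Suppose that there are none. We show that $\Pi$ is cyclic.

In every full pair we then have $\{c_0\}\cup A_c(\mu)=\mathcal C\setminus\{c\}$ for all $c\ne c_0$. Together with fullness, this says that each college other than $c_0$ is matched to the student it ranks last.

A full pair exists for every $c_0$: let the other colleges in turn take their lowest-ranked remaining student, and give the final student to $c_0$. Since $n\ge3$, any two colleges therefore rank different students last. Label both sides by $[n]$ so that college $i$ ranks student $i$ last. In every full pair, $\mu$ is now the identity.

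For distinct $i,j,l$, write $[i,j,l]$ if college $i$ ranks student $j$ below student $l$. Exactly one of $[i,j,l]$ and $[i,l,j]$ holds, so the relation holds for exactly half of all ordered triples.

The relations $[i,j,l]$ and $[j,i,l]$ cannot both hold. Otherwise the transposition of $i$ and $j$ would form a full pair with $c_0=l$. By the count above, exactly one of the two holds. The relation is thus reversed by exchanging its first two entries, and also by exchanging its last two. Hence it is invariant under cyclic rotation of its entries.

Relabel students and colleges simultaneously so that college $1$ ranks the students $1,2,\dots,n$ from worst to best. Then $[1,i,j]$ holds whenever $1<i<j$. For $1<i<j<l$, rotation gives $[j,l,1]$ and $[j,1,i]$. Transitivity of college $j$'s order gives $[j,l,i]$, and hence $[i,j,l]$.

So $[i,j,l]$ and its rotations hold whenever $i<j<l$. College $i$ therefore ranks the students $i,i+1,\dots,n,1,\dots,i-1$ from worst to best. Renaming student $s$ as $-s$ and college $i$ as $1-i$, modulo $n$, gives the form in Definition 1. ∎

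## Appendix B. Omitted proofs

### B.1. Proof of Proposition 1

Fix a bijection $\mu$ and write $A_c=A_c(\mu)$. We show that its determinant in Definition 3 is the probability that $\mu$ is the college-optimal stable matching. Summing over $\mu$ then proves the proposition, because all stable matchings match the same students.

Distinct columns depend on distinct students, who are independent. By multilinearity, it suffices to treat deterministic lists.

Column $c$ is nonzero if and only if $c$ is the favorite acceptable college of $\mu(c)$ in $A_c\cup\{c\}$. All columns are therefore nonzero if and only if $\mu$ is stable. Suppose that it is. Then column $c$ equals $e_c-e_{\nu(c)}$, where $\nu(c)$ is the favorite acceptable college of $\mu(c)$ in $A_c$, or $\emptyset$ if there is none. By Lemma 1, it remains to show that $\mu$ is college-optimal if and only if $\nu$ is acyclic.

Suppose that $\nu$ has a cycle. For each $c$ on the cycle, move student $\mu(c)$ to $\nu(c)$, and call the resulting bijection $\mu'$. Colleges on the cycle strictly improve and the others are unaffected. If a college $c'$ prefers student $\mu(c)$ to $\mu'(c')$, then $c'\in A_c$. Under $\mu'$ this student attends $c$ or $\nu(c)$, which is acceptable to her and at least as good as any college in $A_c$. So $\mu'$ is stable, and $\mu$ is not college-optimal.

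Conversely, suppose that the college-optimal stable matching $\mu'$ differs from $\mu$. Every college weakly prefers $\mu'$, so $\mu'$ is a bijection. Let $Z=\{c:\mu'(c)\ne\mu(c)\}$, which is nonempty. Take $c\in Z$ and $s=\mu(c)$.

The college $c'$ that $s$ attends under $\mu'$ is acceptable to her and belongs to $Z\cap A_c$. Hence $c''=\nu(c)$ is a college. If $c''=c'$, then $c''\in Z$. Otherwise $s$ prefers $c''$ to $c'$, and stability of $\mu'$ gives

$$
\mu'(c'')\succ_{c''}s\succ_{c''}\mu(c''),
$$

so again $c''\in Z$. Thus $\nu$ maps $Z$ into itself and has a cycle. ∎

### B.2. Proof of the expansion in Corollary 1

Let $\phi(x)=x/(1+x)$, and let $\hat\phi$ be its piecewise linear interpolation at the points $1/n,1/(n-1),\dots,1$. On $[1/n,1]$, the function $\hat\phi$ is a linear combination of a constant and the functions $(x-1/k)_+$ for $k\in[n]$. By Theorem 1 and (1), a cyclic profile satisfies

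$$
R(\Pi)=(n+1)\sum_s\mathbb E\,\hat\phi(1/b_s)=n(n+1)\,\mathbb E\,\hat\phi(Y).
$$

We have $-2\le\phi''\le0$, and the grid interval containing $x$ has length at most $2x^2$. Hence $0\le\phi(x)-\hat\phi(x)\le x^4$. Also $0\le\phi(x)-x+x^2\le x^3$. It follows that $|\hat\phi(Y)-Y+Y^2|\le Y^3$.

Let $X_1,\dots,X_n$ be independent standard exponential variables, with maximum $X^*$. The ratio $X^*/\sum_iX_i$ is distributed as $Y$ and is independent of $\sum_iX_i$. Therefore

$$
\mathbb E\,Y^j=\frac{\mathbb E\,(X^*)^j}{n(n+1)\cdots(n+j-1)}.
$$

The maximum $X^*$ is distributed as $\sum_iX_i/i$. Its mean is $H_n$, its variance is $\sum_{i\le n}i^{-2}=\pi^2/6+O(1/n)$, and its third moment is $O(\log^3n)$. Substituting these values gives (6). ∎

### B.3. Proof of Theorem 3

We use the notation of Appendix A.2.

**Step 1: Demand as a function of cutoffs.** Let $\Omega=[0,n+1]^{\mathcal C}$. At an integer point $v\in\Omega$, college $c$ is open to its top $v_c$ students if $v_c\le n$. It is open to all students and promoted if $v_c=n+1$. The demand of student $s$ at such a point is

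$$
D^s(v)=\Gamma\big(\{c:v_c\ge\mathrm{pos}_c(s)\},\ \{c:v_c=n+1\}\big).
$$

Extend $D^s$ to $\Omega$ by multilinear interpolation on each unit cube. The extension is Lipschitz. It takes values in $K$, by Lemma 2 and convexity.

Inside a unit cube, the derivative $\partial_cD^s$ with respect to $v_c$ is a convex combination of the increments of $D^s$ along the edges in direction $c$. Along such an edge, either $c$ opens to $s$, or $c$ is promoted, or nothing changes for $s$. By Lemma 2, $\partial_cD^s$ has nonpositive entries outside row $c$ and a nonnegative sum. Lemma 1 then gives, for every bijection $\mu$ and almost every $v$,

$$
J_\mu(v):=\det\big[\partial_cD^{\mu(c)}(v)\big]_c\ \ge\ 0. \tag{7}
$$

**Step 2: The total integral does not depend on priorities.** We claim that

$$
\sum_\mu\int_\Omega J_\mu=n!\,\mathrm{Vol}(K). \tag{8}
$$

Take weights $z_s>0$ with sum $1$, and let $F=\sum_sz_sD^s$. Then $F(\Omega)\subseteq K$.

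We first check that $F(\partial\Omega)\subseteq\partial K$. If $v_c=0$, then $F_c(v)=0$. Now suppose that $v_c=n+1$. Each $D^s(v)$ is an average of values at the vertices of the smallest grid cell containing $v$, and $c$ is promoted at all these vertices. There are two cases.

- At most $k$ coordinates of $v$ exceed $n$. Then at most $k$ colleges are promoted at each vertex. By Lemma 2, $y=F(v)$ satisfies $\Sigma(y)+\varepsilon(y_c-1/k)=1$.
- More than $k$ coordinates of $v$ exceed $n$. Then more than $k$ colleges are open to everyone at each vertex, and $y=F(v)$ satisfies $\Sigma(y)=1$.

In both cases $F(v)$ lies on a supporting hyperplane of $K$. The degree of $F$ is therefore constant on the interior of $K$, and it is zero outside $K$.

To compute this constant, note that $F$ agrees with a polynomial map on $[0,1]^{\mathcal C}$ and that $F(0)=0$. Its Jacobian at $0$ is diagonal, with entries $z_{s(c)}\,p(1)>0$, where $s(c)$ is the top student of $c$. Choose $\eta\in(0,1)$ such that $F$ is injective with positive Jacobian determinant on $[0,\eta]^{\mathcal C}$. The function $\Sigma(F(v))$ is nondecreasing in each coordinate. Outside $[0,\eta]^{\mathcal C}$ it is therefore at least $\delta=\min_c\Sigma(F(\eta e_c))>0$.

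The image of $(0,\eta)^{\mathcal C}$ is open and contained in $K$, and it contains a point $y$ with $\Sigma(y)<\delta$. This interior point of $K$ has exactly one preimage. The degree is thus $1$, and $\int_\Omega\det\nabla F=\mathrm{Vol}(K)$.

By homogeneity, for all positive weights,

$$
\int_\Omega\det\Big[\sum_sz_s\,\partial_cD^s\Big]_c=\Big(\sum_sz_s\Big)^n\mathrm{Vol}(K).
$$

Both sides are polynomials in $z$. Comparing the coefficients of $\prod_sz_s$ gives (8).

**Step 3: The gap is a sum of nonnegative terms.** The derivative $\partial_cD^s$ vanishes unless $v_c\in(\mathrm{pos}_c(s)-1,\mathrm{pos}_c(s))$ or $v_c\in(n,n+1)$. Up to a null set, $J_\mu$ is therefore supported on the unit cubes $U(\mu,T)$, for $T\subseteq\mathcal C$, defined by

$$
v_c\in(n,n+1)\ \text{ for } c\in T,\qquad v_c\in\big(\mathrm{pos}_c(\mu(c))-1,\ \mathrm{pos}_c(\mu(c))\big)\ \text{ for } c\notin T.
$$

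At the vertices of $U(\mu,T)$, the set of colleges open to student $\mu(c)$ is as follows:

- if $c\in T$, it is always $T\cup A_c(\mu)$;
- if $c\notin T$, it is $T\cup A_c(\mu)$ at the lower value of $v_c$, and $T\cup A_c(\mu)\cup\{c\}$ at the upper value.

For $T=\emptyset$, no college is promoted. Then $J_\mu$ is constant on the cube and equals the determinant of $\mu$ in the definition of $M_\Pi(p)$. Subtracting these terms from (8) gives

$$
G_\Pi(k,\varepsilon)=\sum_\mu\sum_{T\ne\emptyset}\int_{U(\mu,T)}J_\mu. \tag{9}
$$

Together with (7), this proves part 1.

**Step 4: The gap vanishes for cyclic profiles and for $k=n$.** Fix $\mu$ and $T\ne\emptyset$, and let $d_c=|T\cup A_c(\mu)|$. Consider the matrix in (7) on $U(\mu,T)$.

For $c\in T$, column $c$ has sum zero. It vanishes entirely if $d_c\le k$, because promotion does not affect a student with at most $k$ open colleges. For $c\notin T$, column $c$ has sum $h(d_c+1)-h(d_c)$, which is zero if $d_c\ge k$. A matrix whose columns all have sum zero is singular. So $J_\mu$ vanishes on $U(\mu,T)$ unless

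$$
d_c>k\ \text{ for every } c\in T,\qquad\text{and}\qquad d_c<k\ \text{ for some } c\notin T. \tag{10}
$$

For $k=n$, condition (10) is impossible.

Now let $\Pi$ be cyclic, with labels as in Definition 1, and write $d(s)=d_{\mu^{-1}(s)}$. Call student $s$ *marginal* if $\mu^{-1}(s)\notin T$. Every college in $T$ is counted in $d(s)$. A college $c\notin T$ is counted if and only if $s$ lies in the cyclic interval $c,c+1,\dots,\mu(c)-1$, which is empty when $\mu(c)=c$.

From $s-1$ to $s$, the indicator of this interval changes by $\mathbf 1\{c=s\}-\mathbf 1\{\mu(c)=s\}$. Summing over $c\notin T$ gives

$$
d(s)-d(s-1)=\mathbf 1\{\text{college } s\notin T\}-\mathbf 1\{\text{student } s\text{ is marginal}\}.
$$

Thus $d$ never increases at a marginal student, and it increases by at most one at any other student.

Suppose that (10) holds. Start from a marginal student with $d\le k-1$ and move forward around the circle to the first student who is not marginal. Such a student exists because $T\ne\emptyset$. She has $d\le k$, which contradicts (10). All terms of (9) therefore vanish, which proves part 2.

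**Step 5: The gap is of order at least $\varepsilon$ for all other profiles.** Let $k=n-1$ and suppose that $\Pi$ is not cyclic. Take $\mu$, $c_0$, and $c_1$ from Lemma 3, and let $T=\{c_0\}$. Then $d_{c_0}=n$ and $d_{c_1}\le n-2$.

On $U(\mu,T)$, write $v_{c_0}=n+\sigma$ with $0<\sigma<1$. We bound $J_\mu$ from below by a single term of the expansion in Lemma 1. This term corresponds to the acyclic map

$$
\nu(c_1)=\emptyset,\qquad \nu(c_0)=c_1,\qquad \nu(c)=c_0\ \text{ for all other } c.
$$

Its factors are bounded as follows.

- With $d=d_{c_1}\le k-1$ and $\varepsilon\le1$,
$$
a_{c_1\emptyset}=h(d+1)-h(d)=\frac{\varepsilon(1+\varepsilon/k)}{(d+\varepsilon)(d+1+\varepsilon)}\ge\frac{\varepsilon}{n^2}.
$$
- All colleges are open to student $\mu(c_0)$. Promoting $c_0$ lowers her demand for $c_1$ by
$$
a_{c_0c_1}=\frac1n-\frac{n-2}{(n-1)^2}=\frac1{n(n-1)^2}.
$$
- For $c\ne c_0,c_1$, we have $1\le d_c\le n-1$. The vertices at which $c_0$ is not promoted carry weight $1-\sigma$, and the others contribute nonnegatively by Lemma 2. For all sufficiently small $\varepsilon$,
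$$
a_{cc_0}\ge(1-\sigma)\big(p(d_c)-p(d_c+1)\big)\ge\frac{1-\sigma}{n^2}.
$$

Integrating the product over $U(\mu,T)$ gives at least $\kappa\varepsilon$, where $\kappa>0$ depends only on $n$. All other terms of (9) are nonnegative, so $G_\Pi(n-1,\varepsilon)\ge\kappa\varepsilon$ for all sufficiently small $\varepsilon$. This proves part 3. ∎
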